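# Rényi entropies of single-character CFTs on the torus for any number of replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a finite, nonperturbative formula for the $N$th Rényi entropy of an interval of length $\ell$ on the torus. It holds for every integer $N\ge2$ and every unitary single-character (meromorphic) conformal field theory. Up to a universal factor, the chiral twist correlator is a Jacobi form in $\ell/N$ of index $cN(N^2-1)/24$. We reconstruct it from the terms of weight at most $c(N^2-1)/(12N)$ in the twist operator product expansion, as a sum over the $N$-torsion points of the torus. We then give closed forms for the second Rényi entropy of all such theories with $c\le24$, for the third of the Monster CFT, and for the third and fourth of the $\mathrm E_{8,1}$ Wess-Zumino-Witten model. The two theories with $c=16$ are first distinguished at $N=5$, and the difference of their correlators is a product of division polynomials.

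## I. INTRODUCTION

The entanglement of a region $A$ with its complement is measured by the Rényi entropies

$$S_N(A)=\frac1{1-N}\ln\operatorname{Tr}\rho_A^N .\tag{1.1}$$

In a two-dimensional conformal field theory (CFT), the replica trick expresses $S_N$ for one interval through a two-point function of twist operators [1]. In the vacuum, the result depends only on the central charge. At finite size and temperature, the replica surface has genus $N$, and the result depends on the full operator content.

Exact results on the torus mostly concern free fields. For compact bosons, they involve genus-$N$ theta functions whose periods are contour integrals [2]. For free fermions, Mukhi, Murthy and Wu studied the corresponding theta functions and found that the result, with a universal factor removed, transforms as a weak Jacobi form [3]. For other theories, there are expansions at low temperature [4] and for short [5] or large [6] intervals. Das, Datta and Pal computed the entropies of the Monster CFT in this way through order $\ell^6$ [7].

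Single-character CFTs are a natural place to look for more. Their genus-two partition functions are Siegel modular forms [8], and for $c\le24$ the number of currents fixes the partition functions up to genus four [9]. León Andonayre and Poddar [10] proposed to compute their Rényi entropies with the Wrońskian method of [11], and treated $N=2$ for the $\mathrm E_{8,1}$ model. The order of the differential equation grows with $N$, and its coefficients are not determined there for $c>8$.

In this paper we solve the problem for all integer $N$ and all $c$, without a differential equation. We use the familiar principle that a meromorphic correlator is fixed by its singular terms [8, 12, 13], together with the observation that the expansions around *all* lattice points describe one Jacobi form. The outcome is the polynomial representation (3.5) and the finite formula (3.9). For $\mathrm E_{8,1}$ at $N=2$, our answer differs from that of [10], and we explain why.

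Section II collects the standard facts we need, and Sec. III derives the general formula. Section IV evaluates it in examples, and Sec. V discusses what remains open. The Appendix lists conventions and identities.

## II. REVIEW OF TWIST CORRELATORS ON THE TORUS

Let $V$ be the chiral algebra of a unitary single-character CFT, that is, a unitary, strongly rational, holomorphic vertex operator algebra. It has central charge $c=8k$, a number $\mathcal N$ of currents, and a character $\chi(\tau)$. For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ we write

$$\chi(\gamma\tau)=\varepsilon(\gamma)\chi(\tau),\qquad \omega_\gamma=\gamma_{21}\tau+\gamma_{22}.$$

The torus is $\mathbb C/\Lambda$ with $\Lambda=\mathbb Z+\tau\mathbb Z$. We set $q=e^{2\pi i\tau}$ and $A=[0,\ell]$ with $0<\ell<1$.

Let $g$ be the cyclic shift on $V^{\otimes N}$. The chiral twist operators $\sigma,\bar\sigma$ have weight $h=\frac c{24}(N-\frac1N)$. Define

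$$F_s(z)=\operatorname{Tr}_{V^{\otimes N}}\!\big[\bar\sigma(0)\,\sigma(z)\,g^s\,q^{L_0-Nc/24}\big],\qquad F\equiv F_0 .\tag{2.1}$$

The Hilbert space is $V\otimes\bar V$, so the replica trick gives

$$\operatorname{Tr}\rho_A^N=\mathcal C_N\,\frac{|F(\ell)|^2}{|\chi|^{2N}},\tag{2.2}$$

where $\mathcal C_N$ depends only on the cutoff. There is no sum over orbifold sectors in (2.2), because each replica carries the thermal state of the original theory.

We use three established properties.

1. In the twisted sector, $L_0\in h+\frac1N\mathbb Z$, and $e^{2\pi i(L_0-h)}\sigma(z)=\sigma(z)g$ [14]. This also fixes the orientation of $g$.

2. The traces (2.1) converge for $0<\operatorname{Im}z<\operatorname{Im}\tau$ and continue analytically along any path avoiding $\Lambda$. On every branch, the behavior near a lattice point is given by the operator product expansion (OPE)

$$\sigma(\tfrac z2)\,\bar\sigma(-\tfrac z2)=z^{-2h}\sum_{n\ge0}z^n\,\Omega_n(0),\tag{2.3}$$

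where $\Omega_n\in V^{\otimes N}$ has weight $n$ and $\Omega_0=1$. This is Huang's theorem [15], which applies to the $\mathbb Z_N$-invariant subalgebra by [16].

3. The unnormalized torus one-point function of a weight-$n$ state of $V^{\otimes N}$ is holomorphic in $\tau$ and is $O(q^{-Nc/24})$. Under $\gamma$ it is multiplied by $\varepsilon(\gamma)^N\omega_\gamma^n$ [12].

Inserting (2.3) into (2.1) gives

$$F_s(z)=z^{-2h}\sum_{n\ge0}\kappa_{s,n}(\tau)z^n,\qquad \kappa_{s,n}=\operatorname{Tr}\big[\Omega_n(0)\,g^sq^{L_0-Nc/24}\big].\tag{2.4}$$

Each $\kappa_{s,n}$ is a finite sum of ordinary correlators of $V$. The components of $\Omega_n$ are sphere correlators [5], obtained by mapping sheet $i$ with

$$w_i(x)=e^{2\pi\sqrt{-1}\,i/N}\Big(\frac{x-z/2}{x+z/2}\Big)^{1/N}.\tag{2.5}$$

For $s\mid N$, the insertion of $g^s$ joins the sheets into $s$ tori of modulus $N\tau/s$. Fields on consecutive sheets of one such torus are separated by $\tau$.

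We will compare our results with the known low-temperature expansion [4, 7]. Writing $F=q^{-Nc/24}(\pi/\sin\pi z)^{2h}(1+\delta)$, one has

$$\delta=\frac{\mathcal N\sin^2\pi z}{N\sin^2(\pi z/N)}\,q+O(q^2).\tag{2.6}$$

For the Monster CFT, where $\mathcal N=0$,

$$\delta=\Big[\frac{196884}{N^3\sin^4(\pi z/N)}+\frac{4N}3\big(1-N^{-2}\big)^2\Big]\sin^4(\pi z)\,q^2+O(q^3).\tag{2.7}$$

## III. TWIST CORRELATORS OF MEROMORPHIC CFTS

### A. Periodicity and modular properties

Let $\theta(z)=\vartheta_1(z|\tau)/\partial_z\vartheta_1(0|\tau)$, and define

$$\Phi(u|\tau)=\theta(Nu)^{2h}F(Nu),\qquad m=hN^2=\frac{c\,N(N^2-1)}{24}.\tag{3.1}$$

The number $m$ is an integer. By property 2, every branch of $F$ near a point $\lambda\in\Lambda$ is $(z-\lambda)^{-2h}$ times a holomorphic function. Hence $\Phi$ has no singularity on any branch. Since $\mathbb C$ is simply connected, $\Phi$ is entire in $u$.

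Next we move $\sigma$ around the spatial circle. Property 1 gives $\sigma(z+1)=e^{2\pi ih}\sigma(z)g$. In the strip $0<\operatorname{Im}z<\operatorname{Im}\tau$, the product formula for $\vartheta_1$ gives $\theta(z+1)^{2h}=e^{-2\pi ih}\theta(z)^{2h}$. The two phases cancel, so

$$\Phi\Big(\frac{s+z}N\Big)=\theta(z)^{2h}F_s(z).\tag{3.2}$$

Taking $s=N$ shows that $\Phi(u+1)=\Phi(u)$.

Now apply property 3 to each term of (2.4) with $s=0$, and use the transformation (A1) of $\theta$. This gives

$$\Phi\Big(\frac u{\omega_\gamma}\Big|\gamma\tau\Big)=\varepsilon(\gamma)^N\,e^{2\pi im\gamma_{21}u^2/\omega_\gamma}\,\Phi(u|\tau)\tag{3.3}$$

for small $u$, and therefore for all $u$. The choice $\gamma=-1$ shows that $\Phi$ is even. Combining $\tau\to-1/\tau$ with the periodicity in $u$, we find

$$\Phi(u+\tau)=e^{-2\pi im(2u+\tau)}\,\Phi(u).\tag{3.4}$$

Thus $\Phi$ is a Jacobi form [17] of weight zero and index $m$, with multiplier $\varepsilon^N$ and a pole at the cusp.

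It follows that $\Phi/\theta(u)^{2m}$ is an even elliptic function whose only pole is at $u=0$ and has order at most $2m$. Such a function is a polynomial in $X(u)=3\wp(u)/\pi^2$. In terms of the division polynomial $\psi_N(u)=\theta(Nu)/\theta(u)^{N^2}$, we obtain

$$F(Nu)=\Big(\frac{\pi^2}3\Big)^{m}\frac{Q(X(u))}{\psi_N(u)^{2h}},\qquad Q(X)=\sum_{p=0}^mf_p(\tau)X^{m-p},\qquad f_0=\chi^N.\tag{3.5}$$

Expanding at $u=0$ expresses $f_p$ through the $\kappa_{0,n}$, with modular forms as coefficients. Hence $\eta^{Nc}f_p$ is a holomorphic modular form of weight $Nc/2+2p$. By (2.2), the Rényi entropy is

$$S_N(A)=\frac2{1-N}\ln\left|\frac{Q(X(\ell/N))}{\chi^N\,\psi_N(\ell/N)^{2h}}\right|+\text{const}.\tag{3.6}$$

### B. Reconstructing the correlator from its singular terms

We now determine $Q$. Introduce the integers

$$M=\lfloor2h\rfloor+1,\qquad r=N^2M-2m\ge1,$$

and the function

$$R(u)=\Big(\frac{\pi^2}3\Big)^m\frac{Q(X(u))}{\psi_N(u)^M}=\frac{\Phi(u)\,\theta(u)^r}{\theta(Nu)^M}.\tag{3.7}$$

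The first expression shows that $R$ is elliptic. The second shows that its poles lie at the $N$-torsion points and have order at most $M$, and at most $M-r$ at the origin.

Let $\zeta$ be the Weierstrass zeta function, and set

$$\mathcal Z(u,w)=\zeta(u-w)-\zeta(u)+\zeta(w)=\frac12\,\frac{\wp'(u)+\wp'(w)}{\wp(u)-\wp(w)}.$$

This kernel is elliptic in $w$, with simple poles at $w=0$ and $w=u$. Its residue at $w=u$ is $-1$. The residues of $R(w)\mathcal Z(u,w)$ sum to zero, so $R(u)$ is the sum of the residues at the $N^2$ torsion points.

At each torsion point the pole of $R\mathcal Z$ has order at most $M$. This includes the origin, because $r\ge1$. By (3.2) and (2.4), the residue at $w=s/N$ is therefore

$$R_s(u|\tau)=\frac{(-1)^{sM}}N\operatorname*{Res}_{z=0}\left[\mathcal Z\Big(u,\frac{s+z}N\Big)\frac{\theta\big(\frac{s+z}N\big)^r}{\theta(z)^M}\Big(\frac{\theta(z)}z\Big)^{2h}\sum_{n=0}^{M-1}\kappa_{s,n}z^n\right].\tag{3.8}$$

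The remaining residues are modular images of these. By (3.3) and (A1),

$$R(u/\omega_\gamma|\gamma\tau)=\varepsilon(\gamma)^N\omega_\gamma^{M-r}R(u|\tau),$$

while $\mathcal Z\,dw$ is invariant. So the residue at $w=s\omega_\gamma/N$ equals $\varepsilon(\gamma)^{-N}\omega_\gamma^{r-M}R_s(u/\omega_\gamma|\gamma\tau)$.

For $s\mid N$, let $\gamma$ run over $\Gamma_1(N/s)\backslash\mathrm{SL}_2(\mathbb Z)$. Then $s\omega_\gamma/N$ runs once over the points of exact order $N/s$. Since $F(Nu)=\psi_N^{M-2h}R$, we arrive at our main result:

$$\boxed{\;F(Nu)=\psi_N(u)^{M-2h}\sum_{s\mid N}\ \sum_{\gamma\in\Gamma_1(N/s)\backslash\mathrm{SL}_2(\mathbb Z)}\frac{\omega_\gamma^{\,r-M}}{\varepsilon(\gamma)^N}\;R_s\Big(\frac u{\omega_\gamma}\Big|\gamma\tau\Big).\;}\tag{3.9}$$

The sum has $N^2$ terms and is exact in $\ell=Nu$ and $\tau$. Its only input is the set of $\kappa_{s,n}$ with $s\mid N$ and $n\le2h$. Once the traces with $g^s$ inserted are included, the short-interval expansion is therefore determined to all orders by its terms of weight at most $c(N^2-1)/(12N)$.

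## IV. CALCULATING THE RÉNYI ENTROPY

### A. The OPE data up to weight two

Let $T_i$ be the stress tensor and $J_i$ the unit-normalized currents on sheet $i$. The map (2.5) gives $\Omega_1=0$ and

$$\Omega_2=\nu\sum_iT_i-\sum_{i<l}\frac{J_i\cdot J_l}{4N^2\sin^2\frac{\pi(i-l)}N},\qquad \nu=\frac{1-N^{-2}}{12}.\tag{4.1}$$

We need the unnormalized torus correlators of these fields. The one-point function of a current has odd weight and vanishes. By ellipticity, $\langle J(x)\cdot J(0)\rangle=\mathcal N\chi\,\wp(x)+y(\tau)$.

Both $\eta^cy$ and $\eta^c\langle T\rangle$ are modular forms of weight $c/2+2$. For $c\le24$ this space is one-dimensional, so the vacuum terms on the cylinder fix them:

$$\langle T\rangle=\frac{\pi^2c}6\,\mathcal E,\qquad y=\frac{\pi^2\mathcal N}3\,\mathcal E,\qquad\mathcal E=\frac{E_4^{k-1}E_6}{\eta^c}.$$

For $s\mid N$ and $n=N/s$, we then have $\kappa_{s,0}=\chi^s$, $\kappa_{s,1}=0$ and

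$$\kappa_{s,2}=\frac{\pi^2\chi^{s-1}}{72N}\left[c(N^2-1)\,\mathcal E-3\mathcal N\sum_{p=1}^{n-1}\frac{\chi\,X(p\tau)+\mathcal E}{\sin^2(\pi p/n)}\right].\tag{4.2}$$

Here $\chi$, $\mathcal E$ and $X$ are all evaluated at modulus $n\tau$.

For $\mathrm E_{8,1}$ and $N\le4$ we have $2h\le5/2$, so nothing more is needed. In particular, the fourth Rényi entropy is given by (3.9) and (4.2) with $\chi=j^{1/3}$, $\mathcal N=248$, $M=3$ and $r=8$. For $N=2$ and $N=3$, the polynomial $Q$ can be written compactly, as we now show.

### B. The second Rényi entropy for $c\le24$

For $N=2$ we have $2h=k$, $m=2k$ and $\psi_2=-\wp'$. We use the forms $a,b,d$ of (A2), and a hat denotes the argument $2\tau$. Equation (4.2) becomes

$$\kappa_{1,0}=\hat\chi,\qquad \kappa_{1,2}=\frac{\pi^2}{48}\big[(c-\mathcal N)\hat{\mathcal E}+\mathcal Na\hat\chi\big].$$

At $u=(1+z)/2$,

$$X=2a+\tfrac34\pi^2bz^2+\dots,\qquad \psi_2\propto z\big(1+\tfrac13\pi^2az^2+\dots\big).$$

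Comparing (3.5) with (3.2) through order $z^2$ gives

$$Q(2a)=(9b)^k\hat\chi,\qquad Q'(2a)=\tfrac14(9b)^{k-1}\big[(c-\mathcal N)\hat{\mathcal E}+(\mathcal N+2c)\,a\hat\chi\big].\tag{4.3}$$

Modular transformations carry these conditions to all three roots of $W=X^3-3E_4X-2E_6$. Together with $f_0=\chi^2$, they determine $Q$ whenever its degree $2k$ is at most six.

Define

$$Y=E_4X+E_6,\qquad P=Y^2-432\Delta .$$

For $c=24$, write $\chi=j+\mu$ with $\mu=\mathcal N-744$. The solutions are

$$\eta^{16}Q=P\quad(c=8),\qquad\qquad\eta^{32}Q=P^2\quad(c=16),\tag{4.4}$$

and, for $c=24$,

$$\Delta^2Q=P^3+\mu\Delta\Big[2WY^3+81\Delta\big(Y^2-576\Delta\big)\Big]+\mu^2\Delta^2\,W\Big(X^3-\tfrac94E_4X-\tfrac54E_6\Big).\tag{4.5}$$

To verify them, note first that the leading coefficients and modular weights are correct. At $X=2a$, (A2) gives

$$Y=3ab,\quad W=0,\quad W'=9b,\quad P=9b^2\hat E_4,\quad P'=6abE_4 .$$

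The last two relations are (4.3) for $c=8$ and $\mathcal N=248$, and they imply (4.3) for $c=16$ and $\mathcal N=496$. For $c=24$, both (4.3) and (4.5) give

$$\Delta^2Q(2a)=729\,b^6\hat E_4^3+729\,\mu\,b^7d^2,$$

$$\Delta^2Q'(2a)=1458\,ab^5E_4\hat E_4^2+486\,\mu\,ab^5d\,\big(\hat E_4^2+33bd\big)+\tfrac{81}4\,\mu^2ab^6d^2 .$$

This proves (4.4) and (4.5). The entropy is

$$S_2(A)=-2\ln\left|\frac{Q(X(\ell/2))}{\chi^2\,\wp'(\ell/2)^k}\right|+\text{const}.\tag{4.6}$$

Expanding in $q$ reproduces (2.6). For the Monster, $\mu=-744$, the term of order $q$ cancels and

$$\delta=\big[393768\cos^4(\pi z/2)+\tfrac32\sin^4\pi z\big]q^2+\dots,$$

in agreement with (2.7).

Let us compare with [10]. For $\mathrm E_{8,1}$, $\Phi$ lies in the three-dimensional space of even theta functions of index two, which is spanned by $\vartheta_{2,3,4}(2u)$. Our $F$ therefore solves the third-order equation found there. The results nevertheless differ, for two reasons.

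First, [10] sums over orbifold sectors, which is a different observable from (2.2). Second, the $\tau$-dependent coefficients of the solutions differ. The combination of blocks in [10] that reduces to $\chi^2$ at $z=0$ is proportional to $\vartheta_3(z)/\vartheta_1(z)$. It gives $\Phi(\frac12)=\chi(\tau)^2$, whereas (3.2) requires $\chi(2\tau)$.

The low-temperature limit decides between the two results. Equation (2.6) requires the leading thermal correction to $S_2$ to be $496\sin^2(\pi\ell/2)(q+\bar q)$. This follows from (4.6). The expansion in [10] instead contains $-4\sin^2(\pi\ell)(q+\bar q)$ and a term in $\sqrt{q\bar q}$.

### C. The third Rényi entropy of the $\mathrm E_{8,1}$ model

Here $h=8/9$ and $m=8$, and $a,b,d$ now denote the forms of (A3). The point $u=1/3$ corresponds to $X=3a^2$, a root of the quartic $\Psi_3\propto\psi_3$.

Since $\kappa_{1,1}=0$, (3.5) requires $\partial_u\ln Q=h\,\psi_3''/\psi_3'$ at this point. Using $\Psi_3'=4W$ and $(\partial_uX)^2\propto W$, this becomes $Q'/Q=\frac{3h}2W'/W$. Together with $\kappa_{1,0}=\chi(3\tau)$, we obtain

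$$\Delta\,Q(3a^2)=4^8ab^8(b+3d),\qquad \Delta\,Q'(3a^2)=2\cdot4^8a^2b^7(b+3d).\tag{4.7}$$

These conditions at the four roots of $\Psi_3$, together with $f_0=\chi^3$, determine $Q$. Define

$$H=E_4X^2+2E_6X+E_4^2,\qquad K=E_4X^3+3E_6X^2+3E_4^2X+E_4E_6 .$$

The solution is

$$\Delta\,Q=K^2H-192\,\Delta\,\big(8KW+7\Psi_3H\big).\tag{4.8}$$

Indeed, $K'=3H$ and $H'=2Y$, and at $X=3a^2$ the identities (A3) give

$$Y=4b(b+81d),\quad H=16a^2b^2,\quad K=64ab^3,\quad W=16b^2,\quad W'=24ab .$$

Substituting these into (4.8) and its derivative yields (4.7). The $q$-expansion of (4.8) again agrees with (2.6).

### D. The third Rényi entropy of the Monster CFT

Now $2h=16/3$ and $M=r=6$, so we need $\kappa_{1,n}$ for $n\le5$.

The torus two-point function of a unit-normalized weight-two primary is a combination of $\wp''$, $\wp$ and $1$. The coefficients are modular, of weights $0$, $2$ and $4$, with at most a simple pole at the cusp. They are fixed by the vacuum term $q^{-1}\pi^4/\sin^4\pi x$ and by the absence of a $q^0$ term. Every such primary therefore has the two-point function

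$$G(x)=\frac\chi6\,\wp''(x)+\frac{2\pi^2}3\,\mathcal E\,\wp(x)+\frac{2\pi^4}9E_4\,(j-1008).\tag{4.9}$$

The same argument gives $\langle T(x)T(0)\rangle=12G(x)+16\pi^4E_4(j-984)$. The constant term in its Laurent series is $\langle L_{-2}T\rangle=\frac{284}{15}\pi^4E_4(j-984)$.

Let $v$ run over an orthonormal basis of all $196884$ states of weight two, and let $\phi_{il}=\pi(i-l)/N$. We drop total derivatives on a single sheet, since their traces vanish. Expanding the Schwarzian of (2.5) and the two-point function between different sheets then gives $\Omega_3=0$ and

$$\Omega_4=\frac{\nu^2}2\sum_i(L_{-2}T)_i+\nu^2\sum_{i<l}T_iT_l+\sum_{i<l}\sum_v\frac{v_iv_l}{16N^4\sin^4\phi_{il}},$$

$$\Omega_5=\pm\frac{\sqrt{-1}}{2N}\sum_{i<l}\sum_v\frac{\cot\phi_{il}\,(\partial v_i\,v_l-v_i\,\partial v_l)}{16N^4\sin^4\phi_{il}} .$$

The overall sign of $\Omega_5$ depends on the direction in which the sheets are labeled.

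For $N=3$ we have $\nu=2/27$, and all three pairs of sheets are separated by $\pm\tau$ on the torus of modulus $3\tau$. With every function evaluated at that modulus,

$$\begin{gathered}\kappa_{1,0}=j-744,\qquad\kappa_{1,2}=\frac{8\pi^2}9\,\mathcal E,\qquad\kappa_{1,1}=\kappa_{1,3}=0,\\ \kappa_{1,4}=\frac{196932\,G(\tau)+\frac{516}5\pi^4E_4(j-984)}{243},\qquad\kappa_{1,5}=\frac{196884\,i}{729\sqrt3}\,G'(\tau).\end{gathered}\tag{4.10}$$

We fixed the sign of $\kappa_{1,5}$ by comparing its leading term, $-196884\cdot64\,\pi^5q^{-1}/(729\sqrt3)$, with (2.7) at $z\to1+z$. The magnitude of this term, and the terms of $\kappa_{1,4}$ through order $q^{-1}$, agree with (2.7) as well.

The residue at the origin needs only $\kappa_{3,0}=\chi^3$. Equation (3.9) becomes

$$F(3u)=\psi_3(u)^{2/3}\Bigg[\frac{(j-744)^3}{729}+\sum_{\gamma\in\Gamma_1(3)\backslash\mathrm{SL}_2(\mathbb Z)}R_1\Big(\frac u{\omega_\gamma}\Big|\gamma\tau\Big)\Bigg],\tag{4.11}$$

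where the sum has eight terms, given by (3.8) and (4.10). Equations (4.5) and (4.11) resum the short-interval series of [7] for $N=2$ and $N=3$.

### E. Distinguishing the two theories at $c=16$

The partition functions of the $\mathrm E_8\times\mathrm E_8$ and $\mathrm{Spin}(32)/\mathbb Z_2$ theories are lattice theta series times a common factor, which is nonzero on smooth surfaces. The two theta series agree on all surfaces of genus at most four [18]. Hence the Rényi entropies agree for $N\le4$.

In genus five, the difference of the theta series vanishes exactly on the closure of the trigonal locus, which includes the hyperelliptic curves [19]. We now use this to find the difference $\delta Q$ of the two polynomials at $N=5$, where $m=80$.

For $5u\notin\Lambda$, the replica surface is

$$y^5=\frac{\theta(x-5u)\,\theta(x)^4}{\theta(x-u)^5}.$$

Let $\mathrm{pr}$ be its projection to the torus, and let $p,p'$ be the ramification points over $5u$ and $0$. Then $\operatorname{div}y=p-p'-\mathrm{pr}^*([u]-[0])$.

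Suppose the surface has a map $f$ of degree $n\in\{2,3\}$ to the sphere. In genus five, $f$ is unique up to Möbius transformations. The deck group $\mathbb Z_5$ therefore acts on the sphere, and it acts nontrivially because $n<5$. Choose $f$ to be an eigenfunction.

The fibers of $f$ over $0$ and $\infty$ are invariant and have fewer than five points, so they consist of fixed points. After inverting $f$ if necessary, $\operatorname{div}f=n(p-p')$. The eigenfunction $f/y^n$ has order divisible by five at $p$, so it is invariant. It descends to an elliptic function with divisor $n([u]-[0])$, which forces $nu\in\Lambda$. Conversely, if $nu\in\Lambda$, then $y^n$ times that elliptic function is a map of degree $n$.

So for every $\tau$, the polynomial $\delta Q$ is nonzero. It vanishes at the roots of $W$ and $\Psi_3$, and its only other possible roots are those of $\Psi_5$. The modular group permutes the roots of each of these monic polynomials transitively. Hence $\eta^{80}\delta Q$ is a product of their powers times a modular form without zeros in the upper half-plane:

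$$\eta^{80}\,\delta Q=C\,\Delta^{e}\,W^{e_2}\,\Psi_3^{e_3}\,\Psi_5^{e_5},\qquad C\ne0,\quad e_2,e_3\ge1 .$$

Counting modular weights, with $X$ of weight two, gives

$$12e+6e_2+8e_3+24e_5=200.\tag{4.12}$$

A state of $V^{\otimes5}$ of weight at most four has the vacuum in at least one factor. The total contribution of such states, at fixed weights in each factor, is a coefficient in the sewing expansion of a surface of genus at most four. It is therefore the same in both theories.

Applied to the trace (2.1), this shows that $e\ge5$. Applied to $\Omega_n$, it shows that the coefficients $\kappa_{1,n}$ agree for $n\le4$, so $e_5\ge5$. The only solution of (4.12) is then $e=e_5=5$, $e_2=2$, $e_3=1$. We conclude that

$$\eta^{80}\big(Q_{\mathrm E_8\times\mathrm E_8}-Q_{\mathrm{Spin}(32)/\mathbb Z_2}\big)=C\,\Delta^5\,W^2\,\Psi_3\,\Psi_5^5 ,\tag{4.13}$$

where $C$ is a nonzero number that we have not evaluated.

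The right side has no zero for $0<u<1/5$. For imaginary $\tau$, both correlators are positive there. With the same cutoff, the fifth Rényi entropies of the two theories therefore differ at every finite temperature and for every interval length. The difference begins at order $\ell^{20}$ for short intervals and at order $q^5$ at low temperature.

## V. DISCUSSION

For a single-character CFT, the $N$th Rényi entropy of an interval on the torus is governed by one polynomial in $\wp(\ell/N)$. Equation (3.9) constructs it from finitely many sphere and torus correlators, for every $N$ and $c$. No genus-$N$ period matrix appears, and the theory need not have a lattice description. The periodicity $z\to z+N$, seen for free fermions in [3] and for $\mathrm E_{8,1}$ at $N=2$ in [10], is the elliptic property of the Jacobi form.

The required input grows with $Nc$, and we have evaluated it only in the cases of Sec. IV. The degree of the polynomial also depends on $N$, so the formula does not by itself provide the continuation to the von Neumann entropy.

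For theories with several characters, we expect the twist correlator to be a vector-valued function of a similar kind. It would also be interesting to study (3.9) at large $c$, where it should make contact with holographic computations.

## APPENDIX: MODULAR FORMS AND ELLIPTIC FUNCTIONS

We use $\Delta=\eta^{24}=(E_4^3-E_6^2)/1728$ and $j=E_4^3/\Delta$. The function $\theta$ transforms as

$$\theta\Big(\frac z{\omega_\gamma}\Big|\gamma\tau\Big)=\omega_\gamma^{-1}\,e^{i\pi\gamma_{21}z^2/\omega_\gamma}\,\theta(z|\tau).\tag{A1}$$

The function $\psi_N$ is elliptic, with simple zeros at the nonzero $N$-torsion points. In particular,

$$\psi_2^2=4\Big(\frac{\pi^2}3\Big)^3W,\qquad\psi_3=3\Big(\frac{\pi^2}3\Big)^4\Psi_3,\qquad\psi_5=5\Big(\frac{\pi^2}3\Big)^{12}\Psi_5 .$$

Here $\Psi_3=X^4-6E_4X^2-8E_6X-3E_4^2$, and $\Psi_5$ is monic of degree twelve.

The following are standard identities between modular forms on $\Gamma_0(2)$ and $\Gamma_1(3)$. Each can be checked from its first few Fourier coefficients.

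At level two, let $a=2E_2(2\tau)-E_2(\tau)$, $b=\eta(\tau)^{16}/\eta(2\tau)^8$ and $d=\eta(2\tau)^{16}/\eta(\tau)^8$. Then

$$\begin{gathered}a^2=b+64d,\quad E_4=b+256d,\quad E_6=a(b-512d),\quad\Delta=b^2d,\\ \hat E_4=b+16d,\quad\hat E_6=a(b-8d),\quad\hat\Delta=bd^2,\\ X(\tfrac12|\tau)=2a,\quad X(\tau|2\tau)=-a,\quad\pi^4\theta(\tfrac12)^4=1/b .\end{gathered}\tag{A2}$$

At level three, let $a=\sum_{n,l\in\mathbb Z}q^{n^2+nl+l^2}$, $b=\eta(\tau)^9/\eta(3\tau)^3$ and $d=\eta(3\tau)^9/\eta(\tau)^3$. Then

$$\begin{gathered}a^3=b+27d,\quad E_4=a(b+243d),\quad E_6=b^2-486bd-19683d^2,\quad\Delta=b^3d,\\ E_4(3\tau)=a(b+3d),\quad X(\tfrac13|\tau)=3a^2,\quad\frac{\pi^2}3\,\theta(\tfrac13)^2=\frac{\eta(3\tau)^2}{4\,\eta(\tau)^6}.\end{gathered}\tag{A3}$$
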